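\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bmag}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the min-max formula for the deep Boltzmann machine on the Nishimori line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The min-max formula of Alberici, Camilli, Contucci and Mingione for the pressure of the deep Boltzmann machine on the Nishimori line is proved by an elementary argument at finite volume. The upper bound is a tangent plane inequality. The lower bound is Chebyshev's inequality for monotone functions, applied at a minimum point. The limit of the overlaps is obtained with no differentiability assumption.
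\end{abstract}

\textbf{keywords}: Deep Boltzmann machines, Nishimori line, Correlation inequalities, Hopf formula

\section{Introduction}
In a deep Boltzmann machine the spins are split into $K$ layers placed along a chain, and each layer interacts only with its neighbours. The matrix of the interactions between layers is therefore indefinite, and the remainder produced by the usual interpolation has no sign. Alberici, Camilli, Contucci and Mingione \cite{ACCM} nevertheless computed the limiting pressure on the Nishimori line \cite{Nishimori}, where the mean of each Gaussian coupling equals its variance. The answer is a min-max problem in $K$ variables, whose optimizer gives the limiting magnetizations and overlaps. We give a short and self-contained proof of their theorem.

On the Nishimori line the model is equivalent to a problem of Bayesian matrix estimation. In that language the case $K=2$ was solved in \cite{Miolane,BMM}, and a short proof for the convex one-species model was given in \cite{EK}. For general $K$ we know of two kinds of proof. The first is adaptive interpolation \cite{BM}, used in \cite{ACCM} and, for a larger class of models, in \cite{Reeves}. The interpolation path solves a differential equation driven by the magnetizations, and the Jacobian of its flow has to be controlled. The second is the Hamilton-Jacobi approach \cite{Mourrat,CX}, which requires a notion of generalized solution and a uniqueness theory for it. Chen, Mourrat and Xia \cite{CMX} treat general non-convex interactions in this way (see also the book \cite{DM}). They show by a selection principle for convex functions that any limit of the pressure is a viscosity solution, and then identify this solution with the Hopf formula. Both approaches rest on the concentration of the overlap. This is obtained by estimating separately the thermal and the disorder fluctuations of an auxiliary observable, and transferring the estimates to the overlap \cite{Barbier,ACCM0}.

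The proof below has no interpolation path and no differential equation to solve. Two of its steps are, to our knowledge, new. The first concerns the lower bound. As in \cite{Mourrat,CX}, we average the pressure over a small perturbation and examine it at an extremum. Those works then use Jensen's inequality, which requires a convex interaction. We raise all the fields by the same amount, so that the magnetizations become non-decreasing functions of one random variable. Chebyshev's inequality then replaces Jensen's, and it only requires the entries of the interaction matrix to be non-negative. The second step is a direct proof of concentration. One exponential moment of the magnetization is bounded by an increment of the pressure along the Nishimori line, and this controls all the fluctuations at once.

The other ingredients are known. The correlation inequality is due to Morita, Nishimori and Contucci \cite{MNC}. The use of the joint convexity of the pressure, and the Hopf form \cite{BE} of its limit, are taken from \cite{CMX}. We prove what we need of these facts. Apart from calculus, the only result used without proof is the concentration of Lipschitz functions of Gaussian variables.

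Section \ref{sec:def} defines the model and states the results. Section \ref{sec:prelim} establishes three lemmas, on the Nishimori identities, on the one-body system and on concentration. Section \ref{sec:proofs} deduces the results from them, and Section \ref{sec:concl} closes with a few comments.

\section{Definitions and results}\label{sec:def}
Let $L_1,\dots,L_K$ be a partition of $\{1,\dots,N\}$ into layers of sizes $N_r=\alpha_rN$, with fixed form factors $\alpha_r>0$. Let $\mu$ be a symmetric $K\times K$ matrix with non-negative entries, and let $\bh\in[0,\infty)^K$. For $\sigma\in\{-1,1\}^N$ set
\begin{equation}\label{H}
H_N(\sigma):=-\sum_{r,s=1}^K\sum_{(i,j)\in L_r\times L_s}J_{ij}\sigma_i\sigma_j-\sum_{r=1}^K\sum_{i\in L_r}J_i\sigma_i\,,
\end{equation}
where the couplings are independent and, for $i\in L_r$ and $j\in L_s$,
\[
J_{ij}\sim\mathcal N\Big(\frac{\mu_{rs}}{2N},\frac{\mu_{rs}}{2N}\Big)\,,\qquad J_i\sim\mathcal N(h_r,h_r)\,.
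\]
The \emph{deep Boltzmann machine} is the case
\begin{equation}\label{chain}
\mu_{rs}=0\quad\text{unless }|r-s|=1\,.
\end{equation}
We assume \eqref{chain} only in Theorem \ref{thm:main} and its proof.

The random and quenched pressures are $p_N:=\frac1N\log\sum_\sigma e^{-H_N(\sigma)}$ and $\bar p_N(\mu,\bh):=\E\,p_N$. The Gibbs average over one or two independent replicas $\sigma,\tau$ is written $\av{\cdot}$. The magnetization and the overlap of a layer are
\[
m_r:=\frac1{N_r}\sum_{i\in L_r}\sigma_i\,,\qquad q_r:=\frac1{N_r}\sum_{i\in L_r}\sigma_i\tau_i\,.
\]
Bold letters are vectors of $\R^K$, with inner product $(\cdot,\cdot)$, and $\one:=(1,\dots,1)$. The odd and even components of $\bx$ form the vectors $\bx_o$ and $\bx_e$. As in \cite{ACCM}, we put $\Delta_{rs}:=\alpha_r\mu_{rs}\alpha_s$, $M_{rs}:=\mu_{rs}\alpha_s$ and
\begin{gather}
\psi(y):=\E\log2\cosh(z\sqrt y+y)\,,\qquad z\sim\mathcal N(0,1)\,,\notag\\
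p_{var}(\bx):=\sum_{r=1}^K\alpha_r\,\psi\big((M\bx)_r+h_r\big)+\sum_{r=1}^{K-1}\frac{\Delta_{r,r+1}}2\big[(1-x_r)(1-x_{r+1})-2x_rx_{r+1}\big]\,.\label{pvar}
\end{gather}
Finally, join $r$ and $s$ by an edge when $\mu_{rs}>0$. We denote by $S\subseteq\{1,\dots,K\}$ the union of the connected components of this graph on which $\bh$ is not identically zero.

\begin{theorem}[Solution of the model]\label{thm:main}
Assume \eqref{chain}. Then, almost surely,
\begin{equation}\label{minmax}
\lim_{N\to\infty}p_N=\lim_{N\to\infty}\bar p_N(\mu,\bh)=\sup_{\bx_o}\,\inf_{\bx_e}\,p_{var}(\bx)\,,
\end{equation}
where $\bx$ ranges over $[0,1)^K$. The variational problem has a solution, that is a point $\bar\bx$ such that $\bar\bx_o$ attains the supremum and $\bar\bx_e$ attains the corresponding infimum. If $\Delta$ is invertible, every solution satisfies
\begin{equation}\label{overlap}
\lim_{N\to\infty}\E\av{q_r}=\lim_{N\to\infty}\E\av{m_r}=\bar x_r
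\end{equation}
for all $r\in S$. In particular \eqref{overlap} holds for every $r$ when $\bh\in(0,\infty)^K$.
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem 1 of \cite{ACCM} asserts \eqref{minmax}, and \eqref{overlap} at the points where $\Delta$ is invertible and $\bar\bx$ is differentiable in $\bh$. Two-sided derivatives only make sense for $\bh\in(0,\infty)^K$, so that statement is contained in Theorem \ref{thm:main}. The boundary is settled too. Indeed, reversing all the spins of the layers outside $S$ leaves $H_N$ unchanged. Hence for $r\notin S$ we have $\E\av{q_r}=\E\av{m_r}=0$ for every $N$, and \eqref{overlap} holds exactly when $\bar x_r=0$. Remark \ref{rem:zero} shows that this can fail.
\end{remark}

We reach \eqref{minmax} through a formula that treats all the layers alike. For $\bx\in[0,1)^K$ let
\begin{equation}\label{G}
G(\bx):=\frac{(\one,\Delta\one)+(\bx,\Delta\bx)}4+\sum_{r=1}^K\alpha_r\inf_{y\geq0}\Big[\psi(y)+\frac{1+x_r}2\,(h_r-y)\Big]\,.
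\end{equation}
Observe that $G(\bx)$ is an affine function of $(\mu,\bh)$.

\begin{proposition}\label{prop:hopf}
For every symmetric $\mu$ with non-negative entries and every $\bh\in[0,\infty)^K$ there is a constant $C$, independent of $N$, such that
\[
\Big|\,\bar p_N(\mu,\bh)-\max_{\bx\in[0,1)^K}G(\bx)\Big|\leq CN^{-1/6}\,.
\]
\end{proposition}
The limit in Proposition \ref{prop:hopf} is the Hopf formula of \cite{CMX}, written for the present model.

\section{Preliminary results}\label{sec:prelim}

\subsection{Nishimori identities and correlation inequalities}
The notation is lighter for a general system. Let $(\sigma_b)$ be a finite family of products of spins, let $J_b\sim\mathcal N(\lambda_b,\lambda_b)$ be independent, with $\lambda_b\geq0$, and set
\[
Z(J):=\sum_\sigma e^{\sum_bJ_b\sigma_b}\,,\qquad P(\lambda):=\E\log Z(J)\,,\qquad \Gamma_{bc}:=\av{\sigma_b\sigma_c}-\av{\sigma_b}\av{\sigma_c}\,.
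\]
Write $\sigma J:=(\sigma_bJ_b)_b$, and let $\E_0$ be the expectation for centered couplings with the same variances. The law of $J$ has density $\kappa\,e^{\sum_bJ_b}$ with respect to the centered law, where $\kappa=e^{-\sum_b\lambda_b/2}$. The substitution $J\mapsto\sigma J$ preserves both $\E_0$ and $Z$. Making it in each term of the sum below, we obtain the Nishimori identity \cite{Nishimori}: for $g$ bounded or non-negative,
\begin{equation}\label{nishi}
\begin{split}
\E\av{g(\sigma J)}&=\kappa\sum_\sigma\E_0\Big[\frac{e^{\sum_b(1+\sigma_b)J_b}}{Z(J)}\,g(\sigma J)\Big]\\
&=\kappa\sum_\sigma\E_0\Big[\frac{e^{\sum_b(1+\sigma_b)J_b}}{Z(J)}\,g(J)\Big]=\E\,g(J)\,.
\end{split}
\end{equation}

\begin{lemma}\label{lem:nishi}
The function $P$ is convex, and
\begin{equation}\label{derivs}
\E\av{\sigma_b}=\E[\av{\sigma_b}^2]\,,\qquad\frac{\partial P}{\partial\lambda_b}=\frac{1+\E\av{\sigma_b}}2\,,\qquad\frac{\partial\,\E\av{\sigma_b}}{\partial\lambda_c}=\E[\Gamma_{bc}^2]\,.
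\end{equation}
Moreover, for any real numbers $\theta_b$, with $\theta J:=(\theta_bJ_b)_b$,
\begin{equation}\label{gibbs}
\E\log Z(\theta J)\leq P(\lambda)+\frac12\sum_b(\theta_b^2-1)\lambda_b\,.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $J$ by $\tau J$ multiplies $\av{\sigma_b}$ by $\tau_b$ and $\Gamma_{bc}$ by $\tau_b\tau_c$. Thus \eqref{nishi} with $g=\av{\sigma_b}$ is the first identity in \eqref{derivs}, and with $g=(1-\av{\sigma_c})\Gamma_{bc}$ it reads
\[
\E\big[(1-\av{\sigma_c})\Gamma_{bc}\big]=\E\big[\av{\sigma_b(\sigma_c-\av{\sigma_c})}\,\Gamma_{bc}\big]=\E[\Gamma_{bc}^2]\,.
\]
For smooth $g$ with bounded derivatives, Gaussian integration by parts gives $\partial_{\lambda_c}\E\,g=\E\,D_cg$ with $D_c:=\partial_{J_c}+\frac12\partial^2_{J_c}$. By continuity this also holds, one-sidedly, at $\lambda_c=0$. Since $\partial_{J_c}\av{\sigma_b}=\Gamma_{bc}$ and $\partial_{J_c}\Gamma_{bc}=-2\av{\sigma_c}\Gamma_{bc}$, we have
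\[
D_b\log Z=\av{\sigma_b}+\tfrac12(1-\av{\sigma_b}^2)\,,\qquad D_c\av{\sigma_b}=(1-\av{\sigma_c})\Gamma_{bc}\,,
\]
and the other two identities follow. The Hessian of $P$ is then $\frac12\E[\Gamma_{bc}^2]$, which is positive semi-definite because
\[
\sum_{b,c}v_bv_c\,\Gamma_{bc}^2=\Big\langle\Big(\sum_bv_b(\sigma_b-\av{\sigma_b})(\tau_b-\av{\sigma_b})\Big)^2\Big\rangle\,.
\]
Finally, by \eqref{nishi} once more,
\[
\E\,\frac{Z(\theta J)}{Z(J)}=\E\big\langle e^{\sum_b(\theta_b-1)\sigma_bJ_b}\big\rangle=\E\,e^{\sum_b(\theta_b-1)J_b}=e^{\frac12\sum_b(\theta_b^2-1)\lambda_b}\,,
\]
and Jensen's inequality gives \eqref{gibbs}.
\end{proof}

Inequality \eqref{gibbs} expresses the positivity of a relative entropy, familiar from mismatched estimation \cite{Verdu}.

In the model \eqref{H} the $\lambda_b$ are linear in $(\mu,\bh)$, so $\bar p_N$ is jointly convex in $(\mu,\bh)$. By \eqref{derivs}, the quantity
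\begin{equation}\label{u}
u_r:=\E\av{m_r}=\E\av{q_r}
\end{equation}
lies in $[0,1)$ and is non-decreasing in every $h_s$. Treating $\mu_{rs}$ and $\mu_{sr}$ as separate variables, we also get
\begin{equation}\label{dp}
\frac{\partial\bar p_N}{\partial h_r}=\frac{\alpha_r}2\,(1+u_r)\,,\qquad\frac{\partial\bar p_N}{\partial\mu_{rs}}=\frac{\alpha_r\alpha_s}4\,\big(1+\E\av{m_rm_s}\big)\,.
\end{equation}

\subsection{One-body system and consistency equation}
Let $F(y):=\E\tanh(z\sqrt y+y)$; on vectors, $F$ acts component by component. For a single spin, \eqref{derivs} gives $\psi'=(1+F)/2$, $F'>0$ and $F'(0)=1$.

\begin{lemma}\label{lem:F}
$F$ is a strictly concave increasing bijection from $[0,\infty)$ onto $[0,1)$. The $r$-th infimum in \eqref{G} is attained at $y=F^{-1}(x_r)$. The function $G$ has a maximum on $[0,1)^K$, and every maximizer satisfies the consistency equation
\begin{equation}\label{CE}
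\bx=F(M\bx+\bh)\,.
\end{equation}
\end{lemma}

\begin{proof}
We pass to the centered Gaussian law, use $e^v(1-\tanh v)=1/\cosh v$, and insert the Fourier integral $1/\cosh v=\int_\R e^{i\xi v}\,d\xi/(2\cosh(\pi\xi/2))$. The result is
\[
1-F(y)=e^{-y/2}\,\E\,\frac1{\cosh(z\sqrt y)}=\int_\R\frac{e^{-y(1+\xi^2)/2}}{2\cosh(\pi\xi/2)}\,d\xi\,,
\]
which proves the first claim. The bracket in \eqref{G} has $y$-derivative $(F(y)-x_r)/2$, which proves the second. Consequently
\begin{equation}\label{dG}
\frac{\partial G}{\partial x_r}=\frac{\alpha_r}2\big[(M\bx)_r+h_r-F^{-1}(x_r)\big]\,.
\end{equation}
This derivative is negative for $x_r>F((M\one)_r+h_r)$, so the maximum is attained. It is non-negative at $x_r=0$, so it vanishes at any maximizer, even one on the boundary. This is \eqref{CE}.
\end{proof}

\subsection{Concentration}
If $X$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then \cite[Theorems 3.20 and 5.6]{BLM}
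\begin{equation}\label{gauss}
\operatorname{Var}X\leq\ell^2\,,\qquad\mathbb P\big(|X-\E X|\geq v\big)\leq2e^{-v^2/(2\ell^2)}\quad\text{for }v>0\,.
\end{equation}
Since $|\partial_{J_b}\log Z|\leq1$, this applies to $X=\log Z$ with $\ell^2$ equal to the sum of the variances of the couplings, whatever their means. For the model \eqref{H} that sum is $N\big[\frac12(\one,\Delta\one)+\sum_r\alpha_rh_r\big]$.

From now on $\delta:=N^{-1/6}$, and $\E_\epsilon$ is the average over one real number $\epsilon$, uniformly distributed in $[\delta,2\delta]$.

\begin{lemma}[Concentration]\label{lem:conc}
In the model with parameters $(\mu,\bh+\epsilon\one)$ we have, for all $r,s$,
\[
\E_\epsilon\big|\E\av{m_rm_s}-u_ru_s\big|\leq\E_\epsilon\E\av{|m_r-u_r|}\leq C\delta\,,
\]
where $C$ depends only on the form factors and on an upper bound for the entries of $\mu$ and $\bh$.
\end{lemma}

\begin{proof}
The first inequality holds because $|m_s|\leq1$. For the second, write $u(\epsilon)$ for the value of $u_r$ at $(\mu,\bh+\epsilon\one)$, and set $a:=\delta^2$ and
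\[
W:=\frac1{aN_r}\log\big\langle e^{aN_rm_r}\big\rangle=\frac{\log Z^+-\log Z}{aN_r}\,.
\]
Here $Z^+$ is the partition function obtained by adding $a$ to every field in $L_r$.

Let $k:=h_r+\epsilon\geq\delta$. The shifted fields have law $\mathcal N(k+a,k)$. This is the law of $\theta J$ with $J\sim\mathcal N(k',k')$, where
\[
\theta:=\frac k{k+a}\,,\qquad k':=\frac{(k+a)^2}k=k+2a+\frac{a^2}k\leq k+3a\,.
\]
Apply \eqref{gibbs} to the model in which the field parameter of $L_r$ is raised from $k$ to $k'$, rescaling only the fields in $L_r$. It shows that $\E\log Z^+$ is at most $N$ times the quenched pressure of that model, minus $N_r(k'-k)/2$. By \eqref{dp} and the monotonicity of $u_r$, raising $k$ to $k'$ increases $N\bar p_N$ by at most $N_r(k'-k)(1+u(\epsilon+3a))/2$. Therefore
\[
\E W\leq\frac{k'-k}{2a}\,u(\epsilon+3a)\leq u(\epsilon+3a)+\delta\,,
\]
and so
\begin{equation}\label{three}
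(m_r-u(\epsilon))_+\leq(m_r-W)_++|W-\E W|+\big[u(\epsilon+3a)-u(\epsilon)\big]+\delta\,.
\end{equation}
We bound the first three terms using, in turn, $v_+\leq e^v$, \eqref{gauss} and $0\leq u\leq1$:
\begin{gather*}
\av{(m_r-W)_+}\leq\frac{\av{e^{aN_r(m_r-W)}}}{aN_r}=\frac1{aN_r}\leq C\delta\,,\qquad\E|W-\E W|\leq\frac{C}{a\sqrt N}=C\delta\,,\\
\E_\epsilon\big[u(\epsilon+3a)-u(\epsilon)\big]=\frac1\delta\Big(\int_{2\delta}^{2\delta+3a}u-\int_\delta^{\delta+3a}u\Big)\leq3\delta\,.
\end{gather*}
Since $m_r-u(\epsilon)$ is centered under $\E\av\cdot$, we have $\E\av{|m_r-u(\epsilon)|}=2\,\E\av{(m_r-u(\epsilon))_+}$, and \eqref{three} concludes the proof.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:hopf}}
For $\bx\in[0,1)^K$ consider the following convex function of $(t,\by)\in[0,1]\times[0,\infty)^K$:
\[
\Phi_\bx(t,\by):=\bar p_N(t\mu,\by)+(1-t)\,\frac{(\one,\Delta\one)+(\bx,\Delta\bx)}4+\sum_{r=1}^K\alpha_r\,\frac{1+x_r}2\,(h_r-y_r)\,.
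\]
At $t=0$ the spins are independent and $\bar p_N(0,\by)=\sum_r\alpha_r\psi(y_r)$. Hence
\begin{equation}\label{ends}
\Phi_\bx(1,\bh)=\bar p_N(\mu,\bh)\,,\qquad\inf_\by\Phi_\bx(0,\by)=G(\bx)\,.
\end{equation}
Let $\bu=\bu(t,\by)$ and $R(t,\by):=\E\av{(\bmag,\Delta\bmag)}-(\bu,\Delta\bu)$ be computed with the Gibbs measure of parameters $(t\mu,\by)$. By \eqref{dp},
\begin{equation}\label{dPhi}
\frac{\partial\Phi_\bx}{\partial y_r}=\frac{\alpha_r}2\,(u_r-x_r)\,,\qquad\frac{\partial\Phi_\bx}{\partial t}=\frac{(\bu,\Delta\bu)-(\bx,\Delta\bx)+R}4\,.
\end{equation}
In particular, adding $\epsilon\one$ to $\by$ changes $\Phi_\bx$ by at most $\delta$. By Lemma \ref{lem:conc},
\begin{equation}\label{R}
\E_\epsilon|R(t,\by+\epsilon\one)|\leq C\delta
\end{equation}
uniformly for $t\in[0,1]$ and $\by$ in any given bounded set.

\paragraph{Lower bound.}
Let $\bx$ be a maximizer of $G$. For $\eta>0$ set
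\[
U(t,\by):=\E_\epsilon\Phi_\bx(t,\by+\epsilon\one)+\eta t\,.
\]
Keeping only the configuration $\sigma=(1,\dots,1)$ in the partition function gives $\bar p_N(t\mu,\by)\geq\sum_r\alpha_ry_r$, whence $U(t,\by)\geq\frac12\sum_r\alpha_r(1-x_r)y_r$. On the other hand $U(0,0)\leq\Phi_\bx(0,0)+1$, a number that depends neither on $N$ nor on $\eta$. So $U$ attains its minimum at some point $(t^*,\by^*)$, with $\by^*$ in a bounded set independent of $N$ and $\eta$. Let $C>0$ be the constant in \eqref{R} for this set, and choose $\eta:=C\delta$.

We claim that $t^*=0$. Write $u_r(\epsilon):=u_r(t^*,\by^*+\epsilon\one)$. Each $y_r$ is free to increase, so $\partial_{y_r}U\geq0$ at the minimum. By \eqref{dPhi} this means that $\E_\epsilon u_r\geq x_r$. The functions $u_r(\epsilon)$ are all non-decreasing, so $(u_r(\epsilon)-u_r(\epsilon'))(u_s(\epsilon)-u_s(\epsilon'))\geq0$. Averaging over independent $\epsilon$ and $\epsilon'$ gives Chebyshev's inequality, and thus
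\begin{equation}\label{cheb}
\E_\epsilon[u_ru_s]\geq\E_\epsilon u_r\;\E_\epsilon u_s\geq x_rx_s\,.
\end{equation}
The entries of $\Delta$ are non-negative, so $\E_\epsilon(\bu,\Delta\bu)\geq(\bx,\Delta\bx)$. Then \eqref{dPhi} and \eqref{R} give $\partial_tU(t^*,\by^*)\geq\eta-C\delta/4>0$, which at a minimum is possible only if $t^*=0$. By \eqref{ends} we conclude that
\[
\bar p_N(\mu,\bh)+\delta+C\delta\geq U(1,\bh)\geq U(0,\by^*)\geq G(\bx)=\max G\,.
\]

\paragraph{Upper bound.}
Fix $\epsilon$ and take $\bx:=\bu(1,\bh+\epsilon\one)\in[0,1)^K$. By \eqref{dPhi}, at the point $(1,\bh+\epsilon\one)$ the $\by$-gradient of $\Phi_\bx$ vanishes and its $t$-derivative is $R/4$. A convex function lies above its tangent plane, so for every $\by$
\[
\Phi_\bx(0,\by)\geq\Phi_\bx(1,\bh+\epsilon\one)-\tfrac14R(1,\bh+\epsilon\one)\,.
\]
Taking the infimum over $\by$ and using \eqref{ends},
\[
\max G\geq G(\bx)\geq\bar p_N(\mu,\bh)-\delta-\tfrac14R(1,\bh+\epsilon\one)\,.
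\]
It remains to average over $\epsilon$ and apply \eqref{R}.\qed

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{gauss} and the Borel-Cantelli lemma, $p_N-\bar p_N\to0$ almost surely. In view of Proposition \ref{prop:hopf}, formula \eqref{minmax} reduces to the equality of $\max G$ with the min-max.

\paragraph{Proof of \eqref{minmax}.}
We extend $p_{var}$ by continuity to $\bw\in[0,1]^K$, which does not change the infima. Under \eqref{chain},
\[
p_{var}(\bw)=\sum_{r=1}^K\alpha_r\psi\big((M\bw)_r+h_r\big)+\frac{(\one,\Delta\one)}4-\frac{(\one,\Delta\bw)}2-\frac{(\bw,\Delta\bw)}4\,,
\]
and so $\nabla p_{var}(\bw)=\frac12\Delta\big(F(M\bw+\bh)-\bw\big)$. Choosing $y=(M\bw)_r+h_r$ in the $r$-th infimum of \eqref{G}, we find
\begin{equation}\label{GP}
G(\bx)\leq p_{var}(\bw)+\frac14\big(\bx-\bw,\Delta(\bx-\bw)\big)=p_{var}(\bw)+\frac12\big(\bx_e-\bw_e,\Delta^{(eo)}(\bx_o-\bw_o)\big)\,,
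\end{equation}
where $\Delta^{(eo)}$ is the block of $\Delta$ with even rows and odd columns. By Lemma \ref{lem:F}, equality holds when $\bx=F(M\bw+\bh)$.

If $\bw_o=\bx_o$, the last term of \eqref{GP} vanishes. Hence
\begin{equation}\label{oneway}
G(\bx)\leq\inf_{\bw_e}p_{var}(\bx_o,\bw_e)\qquad\text{for every }\bx\in[0,1)^K\,.
\end{equation}
Conversely, given $\bw_o$, let $\bw_e$ minimize $p_{var}(\bw_o,\cdot)$ on the closed cube, and put $\bx:=F(M\bw+\bh)$. The last term of \eqref{GP} is now the derivative of $p_{var}(\bw_o,\cdot)$ at its minimum point in the admissible direction $\bx_e-\bw_e$. It is therefore non-negative, and
\begin{equation}\label{otherway}
\inf p_{var}(\bw_o,\cdot)=p_{var}(\bw)\leq G\big(F(M\bw+\bh)\big)\,.
\end{equation}
Together, \eqref{oneway} and \eqref{otherway} prove \eqref{minmax}.

\paragraph{The solutions.}
A maximizer $\bx$ of $G$ satisfies \eqref{CE}, so $G(\bx)=p_{var}(\bx)$ by the case of equality in \eqref{GP}. By \eqref{oneway} it is a solution of \eqref{minmax}.

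Now let $\Delta$ be invertible and let $\bar\bx$ be any solution. By \eqref{otherway}, $\bx:=F(M\bar\bx+\bh)$ maximizes $G$, so that also $\bx=F(M\bx+\bh)$. Since $F$ and $M$ are injective, $\bx=\bar\bx$. Thus $\bar\bx$ maximizes $G$ and solves \eqref{CE}.

Every solution of \eqref{CE} is positive on $S$, because positivity holds where $h_r>0$ and passes along the edges. Moreover any two solutions $\bx,\bx'$ of \eqref{CE} agree on $S$, by the classical argument for concave monotone maps \cite{Kras} (for positive fields this is \cite[Theorem 4]{ACCM}). Indeed, suppose that $\gamma:=\min_{s\in S}x_s/x'_s$ is less than $1$, and let $r$ attain the minimum. Since $(M\bx)_r$ involves only components in $S$, and $F$ is strictly concave with $F(0)=0$,
\[
x_r\geq F\big(\gamma\,(M\bx'+\bh)_r\big)>\gamma\,F\big((M\bx'+\bh)_r\big)=\gamma x'_r=x_r\,.
\]
This is absurd. So $\bx\geq\bx'$ on $S$, and equality follows by symmetry.

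\paragraph{Proof of \eqref{overlap}.}
We use the standard envelope argument for limits of convex functions (compare \cite{CI}). Let $\nu$ be one of the parameters $h_r$ or $\mu_{rs}=\mu_{sr}$, with $r,s\in S$. We allow $r=s$, since Proposition \ref{prop:hopf} does not require \eqref{chain}. Write $p(\nu)$ for $\max G$ as a function of this parameter, and let $\bx^v$ be a maximizer of $G$ at $\nu+v$. As $\bar p_N$ is convex and $G$ is affine in $\nu$, for $v>0$ we have
\[
\limsup_{N\to\infty}\frac{\partial\bar p_N}{\partial\nu}\leq\frac{p(\nu+v)-p(\nu)}v\leq\frac{\partial G}{\partial\nu}(\bx^v)\,.
\]
If $\nu>0$, small negative values of $v$ give the reverse inequalities for the lower limit. As $v\to0$, every limit point of $\bx^v$ solves \eqref{CE}, so $x_r^v\to\bar x_r$ for all $r\in S$. Comparing \eqref{dp} with the $\nu$-derivative of \eqref{G}, we obtain for $r,s\in S$
\begin{gather*}
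\E\av{m_r}\to\bar x_r\quad\text{if }h_r>0\,,\qquad\E\av{m_rm_s}\to\bar x_r\bar x_s\quad\text{if }\mu_{rs}>0\,,\\
\limsup_{N\to\infty}\E\av{m_r^2}\leq\bar x_r^2\,.
\end{gather*}
By \eqref{u}, the first relation settles the case of positive fields. In general, expanding the squares gives
\[
\E\Big\langle\Big(\frac{m_r}{\bar x_r}-1\Big)^2\Big\rangle\to0\quad\text{if }h_r>0\,,\qquad\E\Big\langle\Big(\frac{m_r}{\bar x_r}-\frac{m_s}{\bar x_s}\Big)^2\Big\rangle\to0\quad\text{if }\mu_{rs}>0\,.
\]
Every $r\in S$ is joined by a path to a layer with a positive field. The triangle inequality along this path yields $\E\av{(m_r-\bar x_r)^2}\to0$, and \eqref{overlap} follows from \eqref{u}.\qed

\begin{remark}\label{rem:zero}
The restriction to $r\in S$ cannot be dropped. Take $K=2$, $\alpha_1=\alpha_2=1/2$, $\bh=0$ and $\mu_{12}>2$. By \eqref{dG} and $F'(0)=1$, the function $x\mapsto G(x,x)$ is strictly increasing near $0$. Hence $\bar\bx\neq0$, in agreement with \cite[Theorem 2]{ACCM}, whereas $\E\av{m_1}=\E\av{m_2}=0$ for every $N$.
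\end{remark}

\section{Conclusions and perspectives}\label{sec:concl}
Given concentration, the two bounds on the pressure come from two properties of its Hessian $\frac12\E[\Gamma_{bc}^2]$. This matrix is positive semi-definite, which gives the upper bound, and its entries are non-negative, which gives the lower bound. The signature of $\Delta$ plays no role. The layered geometry enters only when the maximum of $G$ is rewritten as a min-max.

Inequality \eqref{cheb} holds for products of any number of non-negative non-decreasing functions, so we expect the same argument to apply to multi-species $p$-spin models on the Nishimori line. We have not considered general priors or vector spins, for which we refer to \cite{Reeves,CMX}, and we have not tried to optimize the exponent in Proposition \ref{prop:hopf}.

\end{document}
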